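# Global existence in higher dimensions for any number of species with different mobilities and no self-diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ populations on the torus $\mathbb T^d$, $d\ge2$, which move down the gradient of their total density, each with its own mobility. We prove that a global weak solution exists for all bounded measurable initial densities that are bounded away from zero. There is no restriction on $N$, on the ratios of the mobilities, or on the size of the data. Unless the total density is initially constant, there are infinitely many solutions. They are obtained by convex integration. The main step is a partial regularity theorem for a relaxed solution, built from a space-time total variation regularization whose spatial part degenerates with the pressure gradient.

## 1. Introduction

This paper concerns the cross-diffusion system
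$$
\partial_tu_i-\nu_i\operatorname{div}(u_i\nabla\rho)=0,\qquad \rho=u_1+\dots+u_N,\qquad i=1,\dots,N, \tag{1.1}
$$
in $\mathcal Q=(0,\infty)\times\mathbb T^d$, with mobilities $0<\nu_1<\dots<\nu_N$ and initial densities $u^0_i$. It was proposed for populations that avoid crowding [3, 11], and it also models tissues made of several cell types [16].

The diffusion matrix has rank one. The entropy $\sum_i\nu_i^{-1}\int u_i\log u_i$ dissipates $\int|\nabla\rho|^2$, but nothing bounds the gradient of a single species. Along an approximating sequence, the basic estimates therefore give only weak convergence of both factors in $u_i\nabla\rho$.

Elbar [9] overcame this difficulty for $d=1$ and $N=2$ by compensated compactness. He left open the cases of higher dimension and of more species, as well as uniqueness. We treat both extensions at once for data bounded away from zero, and we show that weak solutions are then not unique.

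### 1.1 Previous results on this model and on related systems

For equal mobilities the total density solves a closed equation, and existence is known in every dimension; see [1, 6, 12]. For different mobilities, Bertsch, Gurtin, Hilhorst and Peletier [2] constructed segregated solutions in one dimension. Druet, Hopf and Jüngel [8] obtained local classical solutions for smooth positive data, for all $N$ and $d$. Hopf and Jüngel [13] obtained global measure-valued solutions and a weak–strong uniqueness principle. We know of no global existence theorem for large data with three or more different mobilities when $d\ge2$.

A related one-dimensional system has equal mobilities and different drifts. Existence for it is proved in [18, 22], and non-uniqueness in [4, 10].

### 1.2 A useful change of variables

Put $\omega_i=1/\nu_i$ and regard the fluxes $J_i=\nu_iu_i\nabla\rho$ as new unknowns. We write $V=\sum_iJ_i$ and $\omega\cdot J=\sum_i\omega_iJ_i$. Every solution of (1.1) satisfies
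$$
\partial_tu=\operatorname{div}J,\qquad u(0)=u^0,\qquad \omega\cdot J=\nabla(\rho^2/2). \tag{1.2}
$$
A pair $z=(u,J)\in L^\infty(\mathcal Q)\times L^2(\mathcal Q)$ that satisfies (1.2) weakly is called a *relaxed solution*. Conversely, (1.2) implies $J_i=\nu_iu_i\nabla\rho$ wherever $J=0$, and wherever only one species is present and carries the whole flux.

We seek a first relaxed solution in the form
$$
u=(\rho-\pi)c+\Pi-h,\qquad J=c\otimes V+R. \tag{1.3}
$$
Here $\Pi\in\mathbb R^N$ is a small constant stock of immobile mass, $\pi=\sum_i\Pi_i$, and $c$ is the composition of the mobile mass. The terms $h$ and $R$ are small, with $|h|\le\delta$ and $|R|\le C\delta|\nabla\rho|$. When they vanish, $c$ is simply transported. We use them to regularize $c$.

### 1.3 Convex integration

Convex integration turns a relaxed solution into exact ones by adding oscillations. We follow the Baire category scheme of De Lellis and Székelyhidi [7], together with the in-approximation idea of Müller and Šverák [19]. The closest applications are to incompressible porous media, by Córdoba, Faraco and Gancedo [5], by Székelyhidi [23], and by Mengual [17] for a viscosity jump. The relaxation of that problem goes back to Otto [20].

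The method needs a relaxed solution that is continuous on an open set and already exact outside it. For general data, producing one is the main difficulty. Oscillations can only realize a flux error bounded by a multiple of $|\nabla\rho|$, so ordinary viscosity is not allowed. We use instead a saturated diffusion, in the spirit of [21], combined with an elliptic regularization in time [15]. The spatial diffusion degenerates where $\nabla\rho=0$, so small pockets of a different composition might survive in stagnant zones. We exclude them by a weighted isoperimetric inequality and De Giorgi's iteration.

### 1.4 Notations and main results

Points are written $y=(t,x)$, and $\nabla$, $\operatorname{div}$, $\Delta$ act in space. We set $Q_r(y)=(t-r^2,t+r^2)\times B_r(x)$. These cylinders are the balls of the parabolic metric. The *density* of a set $E$ in $Q_r$ is $|E\cap Q_r|/|Q_r|$, and $\langle f\rangle_{Q_r}$ is the mean of $f$ over $Q_r$. We write $\rho_-$ and $\rho_+$ for the essential infimum and supremum of $\rho^0=\sum_iu_i^0$.

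**Definition 1.1.** A *weak solution* of (1.1) is a family of nonnegative functions $u_i\in L^\infty(\mathcal Q)$ with $\nabla\rho\in L^2(\mathcal Q)$ such that, for all $i$ and all $\varphi\in C_c^\infty([0,\infty)\times\mathbb T^d)$,
$$
\iint_{\mathcal Q}\big(u_i\partial_t\varphi-\nu_iu_i\nabla\rho\cdot\nabla\varphi\big)+\int_{\mathbb T^d}u_i^0\varphi(0)=0 .
$$

**Theorem 1.2.** *Let $d\ge2$, $N\ge2$ and $0<\nu_1<\dots<\nu_N$. Let $u_i^0\in L^\infty(\mathbb T^d)$ with $\operatorname{ess\,inf}u_i^0>0$ for every $i$. Then (1.1) has a weak solution on $(0,\infty)\times\mathbb T^d$ with $\rho_-\le\rho\le\rho_+$.*

*If $\rho^0$ is not constant, there are infinitely many such solutions satisfying $u_iu_j=0$ almost everywhere on $\{\nabla\rho\ne0\}$ for all $i\ne j$.*

**Remark 1.3.** The theorem does not cover data with vacuum or with a species absent from some region. Nor do we claim that our solutions satisfy the entropy inequality or are vanishing viscosity limits. In particular, there is no conflict with the weak–strong uniqueness of [13].

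We use the De Giorgi–Nash–Moser theorem in the following form [14, Chapter III].

**Theorem 1.4.** *Let $\partial_t\rho=\operatorname{div}(\mathbb A\nabla\rho)$ in $Q_1$, where $\mathbb A$ is measurable, $|\mathbb A|\le C_0$ and $\mathbb A\xi\cdot\xi\ge|\xi|^2/C_0$. Then a Hölder norm of $\rho$ and the $L^2$ norm of $\nabla\rho$ on $Q_{1/2}$ are bounded by $C\|\rho\|_{L^2(Q_1)}$. The exponent and the constant depend only on $d$ and $C_0$.*

Section 2 describes the states that oscillations can realize. Section 3 constructs a relaxed solution, and Section 4 proves its partial regularity. Section 5 makes it continuous on an open set, and Section 6 concludes.

## 2. Structure of the relaxed system

We first identify an open set of states that split into almost pure ones. We then construct the corresponding waves.

### 2.1 An open set of states

For a state $z=(u,J)\in\mathbb R^N\times\mathbb R^{N\times d}$ with $J_i=u_iv_i$, put
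$$
q_{ij}=(v_i-v_j)\cdot(\omega_iv_i-\omega_jv_j).
$$
Let $\mathcal U$ be the open set where all $u_i>0$ and $q_{ij}<0$ for all $i\neq j$. Expanding $\sum_{i<j}u_iu_jq_{ij}$ shows that, if all $q_{ij}\le0$, then
$$
\rho\sum_i\omega_i\frac{|J_i|^2}{u_i}\le V\cdot(\omega\cdot J). \tag{2.1}
$$

**Lemma 2.1.** *Let $\Sigma$ be a compact subset of $\{c_i>0,\ \sum c_i=1\}$, and let $I\subset(0,\infty)$ be compact. If $\varpi>0$ is small and $\Pi=(\varpi,\varpi^2,\dots,\varpi^N)$, then*
$$
\big((\rho-\pi)c+\Pi,\ c\otimes V\big)\in\mathcal U\qquad\text{for } c\in\Sigma,\ \rho\in I,\ V\ne0 .
$$

*Proof.* Here $v_i=V/t_i$ with $t_i=\rho-\pi+\Pi_i/c_i$. For small $\varpi$, both $t_i$ and $\omega_i/t_i$ decrease strictly with $i$. Hence $q_{ij}<0$. ∎

The *wave cone* $\Lambda$ consists of the $(u',J')$ for which there are a unit vector $n$ and a number $\tau$ with
$$
\sum_iu_i'=0,\qquad J_i'\cdot n=\tau u_i'\ \text{ for all } i,\qquad \omega\cdot J'\in\mathbb Rn .
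$$
For a set $A$ of states, let $A^{(0)}=A$. Let $A^{(m+1)}$ be the union of the segments $[z_1,z_2]$ with $z_1,z_2\in A^{(m)}$ and $z_1-z_2\in\Lambda$. Put $A^{lc}=\bigcup_mA^{(m)}$. If $A$ is open, so is each $A^{(m)}$, since segments can be translated. We define
$$
\mathcal V=\mathcal U^{lc},\qquad \mathcal U_\varepsilon=\{z\in\mathcal U:\rho^2-|u|^2<\varepsilon\}.
$$

**Lemma 2.2.** *States in $\mathcal V$ have $u_i>0$ and satisfy (2.1). Moreover $\mathcal V=(\mathcal U_\varepsilon)^{lc}$ for every $\varepsilon>0$.*

*Proof.* Along a direction of $\Lambda$, the density $\rho$ is constant and the left side of (2.1) is convex. The right side is affine, because $V'\perp n$ and $\omega\cdot J'\in\mathbb Rn$. This proves the first claim. For the second, it suffices to show $\mathcal U\subset(\mathcal U_\varepsilon)^{lc}$.

*Step 1: splitting into pure states.* Let $\mathcal A$ be the set of states with $u\ge0$, $u\neq0$ and $J_i=u_iv_i$, such that $v_i\ne0$ and $q_{ij}\le0$ for the species that are present. Let $\mathcal P$ be the set of pure states $(\rho\mathbf e_i,\mathbf e_i\otimes V)$ with $\rho>0$ and $V\ne0$. We show $\mathcal A\subset\mathcal P^{lc}$ by induction on the number of species present.

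Suppose that $q_{ij}=0$ for two present species. Since $d\ge2$, there is a unit vector $n\perp v_i-v_j$ with $\omega_iv_i-\omega_jv_j\in\mathbb Rn$. Then
$$
(\mathbf e_i-\mathbf e_j,\ \mathbf e_i\otimes v_i-\mathbf e_j\otimes v_j)\in\Lambda,\qquad\text{with }\tau=v_i\cdot n .
$$
Moving in this direction changes no velocity. We reach a state of $\mathcal A$ with $u_j=0$ on one side, and one with $u_i=0$ on the other.

Suppose instead that $q_{ij}<0$ for all present pairs. Pick one pair and move in the direction $(0,(\omega_j\mathbf e_i-\omega_i\mathbf e_j)\otimes p)$ with $p\ne0$. This direction lies in $\Lambda$, with $n\perp p$ and $\tau=0$. It does not change $\omega\cdot J$, which is nonzero by (2.1). By (2.1) again, the conditions $q\le0$ confine $J$ to a bounded set. So on each side we reach a first state where some $q$ vanishes. No velocity vanishes there, because $q\le0$ would then force all velocities to vanish. The previous case now applies.

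*Step 2: staying inside $\mathcal U$.* Fix $z\in\mathcal U$. Let $\mathsf T$ be a matrix close to the identity whose columns $e^1,\dots,e^N$ lie in the open simplex. Take $\Pi$ from Lemma 2.1 for these columns and the total density of $z$, with $\varpi$ very small. Then
$$
\tilde z=(\mathsf T^{-1}(u-\Pi),\ \mathsf T^{-1}J)
$$
satisfies the strict inequalities defining $\mathcal U$ for the weights $\tilde\omega=\mathsf T^{\top}\omega$.

Step 1 used only the positivity of the weights, so it applies to $\tilde z$ and $\tilde\omega$. The matrix $\mathsf T$ maps the wave cone of $\tilde\omega$ into $\Lambda$. Transforming back, $z$ lies in the hull of states of the form $((\rho-\pi)e^i+\Pi,\ e^i\otimes V)$ with $V\neq0$. These belong to $\mathcal U$ by Lemma 2.1. They belong to $\mathcal U_\varepsilon$ if $\mathsf T$ is close enough to the identity and $\varpi$ is small. ∎

### 2.2 Localized waves

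The last equation of (1.2) is nonlinear. We restore it after each perturbation, at the price of a small change of composition that persists at later times.

Fix $\mathbf p,\mathbf q\in\mathbb R^N$ with
$$
\textstyle\sum_i\mathbf p_i=1,\quad \omega\cdot\mathbf p=0,\qquad \sum_i\mathbf q_i=0,\quad\omega\cdot\mathbf q=1 .
$$
Let $\zeta_L$ be a radial mollifier in space, supported in $B_L$. There is a vector field $\Gamma_L$ supported in $B_L$, with $\|\Gamma_L\|_{L^1}\le CL$, such that $g=\zeta_L*g+\operatorname{div}(\Gamma_L*g)$ for every $g$.

**Lemma 2.3.** *Let $(\hat u,\hat J)$ satisfy the first two equations of (1.2), and let $\omega\cdot\hat J=\nabla\hat P$. Suppose*
$$
\sqrt{2\hat P}-\hat\rho=g_0+\operatorname{div}B,
$$
*where $g_0$ and $B$ vanish outside a bounded subset of $\{t>0\}$ and near $t=0$. Put $e=g_0^2/2-\sqrt{2\hat P}\,g_0$. Then*
$$
\tilde u=\hat u+\mathbf p\operatorname{div}B+\mathbf q\int_0^t\Delta e,\qquad \tilde J=\hat J+\mathbf p\otimes\partial_tB+\mathbf q\otimes\nabla e
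$$
*satisfies (1.2).*

*Proof.* The linear equations are preserved. Also $\tilde\rho=\sqrt{2\hat P}-g_0$, so $\tilde\rho^2/2=\hat P+e$. The gradient of this function is $\omega\cdot\tilde J$. ∎

**Lemma 2.4.** *Let $z$ be a relaxed solution whose total density is smooth and positive in an open cube $D\Subset\mathcal Q$. Let $z'=(u',J')\in\Lambda$, with associated $(n,\tau)$. Let $\chi\in C_c^\infty(D)$, and let $\Theta$ be smooth, periodic and of mean zero.*

*For every $\varepsilon>0$ and all large $K$ there is a relaxed solution $\tilde z$ such that $\tilde z-z$ is smooth, $\tilde J-J$ and $\tilde\rho-\rho$ have compact support in $D$, and*
$$
\sup_{\mathcal Q}\big|\tilde z-z-\chi\,\Theta(K(n\cdot x+\tau t))\,z'\big|\le\varepsilon .
$$

*Proof.* Let $\Theta_2$ be periodic with $\Theta_2''=\Theta$, and put $\Psi=K^{-2}\chi\,\Theta_2(K(n\cdot x+\tau t))$. With $J_i^\perp=J_i'-\tau u_i'n$, define
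$$
\hat u_i=u_i+u_i'\Delta\Psi,\qquad \hat J_i=J_i+u_i'\nabla\partial_t\Psi+J_i^\perp\Delta\Psi-\nabla^2\Psi\,J_i^\perp .
$$
The linear equations hold, and the perturbation equals $\chi\Theta z'+O(1/K)$. Since $\omega\cdot J^\perp=0$, we have $\hat\rho=\rho$ and $\hat P=\rho^2/2+(\omega\cdot u')\partial_t\Psi$.

The function $g=\sqrt{2\hat P}-\rho$ equals $(\omega\cdot u')\tau\chi\Theta_2'/(K\rho)+O(K^{-2})$, and $|\partial_tg|\le C$. Take $g_0=\zeta_L*g$ and $B=\Gamma_L*g$. Then $|\partial_tB|\le CL$ and $|\operatorname{div}B|\le C/K$.

The leading term of $g$ oscillates in $x$ with mean zero. Hence $g_0$ and its first two space derivatives are bounded by $C_LK^{-2}$. Since $|\nabla^2\sqrt{2\hat P}|\le CK$ on the support of $g_0$, we get $|\nabla e|+|\Delta e|\le C_L/K$. Apply Lemma 2.3, choosing first $L$ small and then $K$ large. ∎

## 3. An approximation with saturated fluxes

This section constructs a relaxed solution of the form (1.3).

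Let $u_*>0$ be a lower bound for all the $u_i^0$, and set
$$
\Sigma=\Big\{c:\ \sum_i c_i=1,\ c_i\ge u_*/(2\rho_+)\Big\}.
$$
Fix $\Pi$ as in Lemma 2.1 with $I=[\rho_-,\rho_+]$, so small that $c^0=(u^0-\Pi)/(\rho^0-\pi)$ takes values in $\Sigma$. Fix $C_0$ such that $\rho/(\omega\cdot c)\in[2/C_0,C_0/2]$ for $\rho\in I$ and $c\in\Sigma$. From now on, constants $C$ depend only on $d$, $N$, $\nu$, $u_*$ and $\rho_\pm$.

### 3.1 A weighted total variation

Suppose $\partial_t\rho=\operatorname{div}V$, with $\rho$ bounded and $\nabla\rho,V\in L^2$. For a bounded function $f$, define the sum of total variation measures
$$
\mathfrak m(f)=|\partial_tf|+|\operatorname{curl}(f\nabla\rho)|+|\partial_t(f\rho)-\operatorname{div}(fV)| .
$$
It has the following properties.

**(M1)** If $f\in H^1$ in space-time, then
$$
\mathfrak m(f)=|\partial_tf|+|\nabla f\wedge\nabla\rho|+|\rho\,\partial_tf-V\cdot\nabla f| .
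$$
In particular, the chain rule applies.

**(M2)** For continuous $\varphi\ge0$, the integral $\int\varphi\,d\mathfrak m(f)$ is lower semicontinuous when $f$ and $\rho$ converge boundedly almost everywhere and $\nabla\rho$, $V$ converge weakly in $L^2$. Indeed, the three distributions converge.

**(M3)** If $f\in H^1$ and $D$ is open, every interval $(\lambda_1,\lambda_2)$ contains a level $\lambda$ with
$$
\mathfrak m(1_{\{f>\lambda\}})(D)\le \frac{2\,\mathfrak m(f)(D)}{\lambda_2-\lambda_1}.
$$
To see this, apply (M1) to $\min\{1,(f-\lambda)_+/s\}$ and integrate in $\lambda$. Then let $s\to0$, using (M2) and Fatou's lemma.

**(M4)** Let $E\subset I'\times B$. The set of $x$ for which $1_E(\cdot,x)$ is not essentially constant has measure at most $|\partial_t1_E|(I'\times B)$. Hence, up to a null set, $E\subset I'\times E_*$ with
$$
|E_*|\le|E|/|I'|+\mathfrak m(1_E)(I'\times B).
$$
We call $E_*$ the *projection* of $E$.

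The next lemma shows that bounds proportional to $|\nabla\rho|$ survive weak limits.

**Lemma 3.1.** *Let $\rho^n$ be uniformly bounded and $\nabla\rho^n$ be bounded in $L^2$. Suppose that $\partial_t\rho^n=\operatorname{div}V^n$, with $|V^n|\le C_0|\nabla\rho^n|$ and $V^n\cdot\nabla\rho^n\ge|\nabla\rho^n|^2/C_0$. If $\rho^n\rightharpoonup\rho$ and $|\nabla\rho^n|\rightharpoonup\bar w$, then $\bar w\le C_0^2|\nabla\rho|$.*

*Proof.* By the Aubin–Lions lemma, $\rho^n$ converges strongly. Let $V$ be a weak limit of $V^n$. Then
$$
V^n\cdot\nabla\rho^n=\operatorname{div}(\rho^nV^n)-\tfrac12\partial_t(\rho^n)^2
$$
converges to $V\cdot\nabla\rho$ in distributions. Hence $\bar w^2/C_0\le V\cdot\nabla\rho\le C_0\bar w|\nabla\rho|$. ∎

### 3.2 Construction and first estimates

**Proposition 3.2.** *Let $\delta>0$ be small, $\kappa\in(0,1)$, $T=1/\kappa$ and $\mathcal Q_T=(0,T)\times\mathbb T^d$. There are $\rho$, $V$, $h$, $R$ and $c\in H^1(\mathcal Q_T;\Sigma)$ with $\rho_-\le\rho\le\rho_+$, $\sum_ih_i=0$ and $\sum_iR_i=0$, such that the following hold.*

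*(i) $\partial_t\rho=\operatorname{div}V$ and $(\omega\cdot c)V+\omega\cdot R=\rho\nabla\rho$. Moreover $|h|\le\delta$ and $|R|\le C\delta|\nabla\rho|$.*

*(ii) The pair*
$$
u^\kappa=(\rho-\pi)c+\Pi-h-\kappa\partial_tc,\qquad J^\kappa=c\otimes V+R+\kappa\nabla c
$$
*solves $\partial_tu^\kappa=\operatorname{div}J^\kappa$ with initial datum $u^0$.*

*(iii) $\|\nabla\rho\|_2^2+\kappa\|\nabla_{t,x}c\|_2^2+\delta\sum_i\mathfrak m(c_i)(\mathcal Q_T)\le C$.*

*(iv) Let $\bar c\in\Sigma$, $0<\lambda<\lambda'\le1$ and $f=(|c-\bar c|-\lambda')_+$. For $0\le\varphi\in C_c^\infty(\mathcal Q_T)$,*
$$
\int\varphi\,d\mathfrak m(f)\le\frac{C}{\delta(\lambda'-\lambda)}\iint_{\{|c-\bar c|>\lambda\}}(1+|\nabla\rho|)\big(|\nabla_{t,x}\varphi|+\kappa|\Delta_{t,x}\varphi|+\kappa\varphi\big).
$$

*Proof. Step 1: a mollified problem.* Let $\Phi(p)=p/\sqrt{\kappa^2+|p|^2}$. A subscript $\varepsilon$ denotes convolution with an even, nonnegative space-time mollifier. Before convolving, we extend $\rho$ by its values at $t=0$ and $t=T$, and we extend $V$, $|\nabla\rho|$ and the field $b$ below by zero. We solve
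$$
\partial_t\rho=\operatorname{div}V,\qquad \rho(0)=\rho^0,\qquad(\omega\cdot c)V=\rho\nabla\rho-\delta|\nabla\rho|\,\omega\cdot b_\varepsilon,\qquad b=\Phi(\nabla c). \tag{3.1}
$$
Put $w=|\nabla\rho|_\varepsilon$, $h=\delta\Phi(\partial_tc)$ and $R=\delta wb$. The equation for $c$ is that, for all $\varphi\in H^1(\mathcal Q_T;\mathbb R^N)$,
$$
\begin{aligned}
&\iint\Big[\kappa\nabla_{t,x}c:\nabla_{t,x}\varphi+h\cdot\partial_t\varphi+R:\nabla\varphi+\big((\rho_\varepsilon-\pi)\partial_tc-V_\varepsilon\cdot\nabla c\big)\cdot\varphi\Big]\\
&\qquad+\int(\rho_\varepsilon(0)-\pi)(c(0)-c^0)\cdot\varphi(0)=0 .
\end{aligned}\tag{3.2}
$$

In the formula for $V$, replace the coefficients $\rho$, $c$, $b_\varepsilon$ by given functions $\hat\rho\in[\rho_-,\rho_+]$, $\hat c\in\Sigma$, $|\hat b|\le1$. For small $\delta$, the field $V$ is then a Lipschitz, strongly monotone function of $\nabla\rho$. So there is a unique solution $\rho$ [15]. It satisfies the maximum principle and $\|\nabla\rho\|_2\le C$.

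Given this $\rho$, equation (3.2) defines a continuous, strongly monotone operator on $H^1$. Indeed, since $\partial_t\rho_\varepsilon=\operatorname{div}V_\varepsilon$, the transport and boundary terms contribute the quadratic form
$$
\tfrac12\int(\rho_\varepsilon(0)-\pi)|c(0)|^2+\tfrac12\int(\rho_\varepsilon(T)-\pi)|c(T)|^2 .
$$
Hence (3.2) has a unique solution. If $l$ is an affine function with $l(c^0)\le0$, testing with $l(c)_+Dl$ gives $l(c)\le0$. Thus $c\in\Sigma$, and consequently $\sum_i h_i=0$ and $\sum_i R_i=0$.

The map $(\hat\rho,\hat c,\hat b)\mapsto(\rho,c,b_\varepsilon)$ is continuous in $L^2$ by strong monotonicity. It is compact by the Aubin–Lions lemma, the $H^1$ bound for $c$, and the mollification. Schauder's theorem gives a solution of (3.1)–(3.2).

*Step 2: estimates.* Test (3.2) with $c$, and use $\Phi(p)\cdot p\ge|p|-\kappa$ and $\kappa T=1$. This gives
$$
\kappa\|\nabla_{t,x}c\|_2^2+\delta\iint(|\partial_tc|+w|\nabla c|)\le C. \tag{3.3}
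$$
Next let $S(c)=\frac12(|c-\bar c|-\lambda)_+^2$ and $j(c)=(1-\lambda/|c-\bar c|)_+$. Then $S'(c)=j(c)(c-\bar c)$ and $S''\ge jI$. Testing with $S'(c)\varphi$ gives
$$
\begin{aligned}
\delta\iint\varphi\,j(c)\big(|\partial_tc|+w|\nabla c|\big)\le{}& \iint S(c)\big((\rho_\varepsilon-\pi)\partial_t\varphi-V_\varepsilon\cdot\nabla\varphi+\kappa\Delta_{t,x}\varphi\big)\\
&+\delta\iint|S'(c)|\big(|\partial_t\varphi|+w|\nabla\varphi|\big)+\delta\kappa\iint\varphi\,j(c)(1+w).
\end{aligned}\tag{3.4}
$$
On $\{|c-\bar c|>\lambda'\}$ we have $j(c)\ge\lambda'-\lambda$. Away from $t=0$ and $t=T$ we have $|\nabla\rho_\varepsilon|+|V_\varepsilon|\le Cw$. So the measure $\mathfrak m(f)$ associated with $(\rho_\varepsilon,V_\varepsilon)$ is bounded by $C(|\partial_tf|+w|\nabla f|)$, and similarly for each $c_i$.

*Step 3: the limit $\varepsilon\to0$.* Along a subsequence, $\rho$ and $c$ converge almost everywhere and the other fields converge weakly. For a test function $\varphi$,
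$$
\iint\varphi\,\big(|\nabla\rho|\,b_\varepsilon-wb\big)=\iint b\,\big[(\varphi|\nabla\rho|)_\varepsilon-\varphi|\nabla\rho|_\varepsilon\big]=O(\varepsilon).
$$
Thus (3.1) yields the identities in (i). By Lemma 3.1, the weak limit of $w$ is at most $C|\nabla\rho|$, which gives the bound on $R$. Writing (3.2) in conservative form gives (ii). Finally, (iii) and (iv) follow from (3.3), (3.4) and (M2). ∎

By (i), we have $V=\mathbb A\nabla\rho$ for a measurable matrix satisfying
$$
\Big|\mathbb A-\frac{\rho}{\omega\cdot c}I\Big|\le C\delta. \tag{3.5}
$$
So Theorem 1.4 applies, uniformly in $\kappa$.

Now let $\kappa\to0$ along a subsequence. The total densities converge locally uniformly in $\mathcal Q$, and $\kappa\nabla_{t,x}c\to0$ in $L^2$. Hence $(u^\kappa,J^\kappa)$ converges weakly to a relaxed solution $z=(u,J)$. By (i), (ii) and Lemma 3.1, for small $\delta$ it satisfies
$$
u_i\ge 1/C,\qquad |J|\le C|\nabla\rho| . \tag{3.6}
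$$
In particular, $z$ is already exact where $\nabla\rho=0$.

## 4. Partial regularity

We show that, near almost every point where $\nabla\rho\ne0$, the relaxed solution is uniformly close to a state from Lemma 2.1. For $\bar c\in\Sigma$ and $\bar\rho\in[\rho_-,\rho_+]$, write
$$
\bar u=(\bar\rho-\pi)\bar c+\Pi,\qquad\bar a=\bar\rho/(\omega\cdot\bar c).
$$

**Theorem 4.1.** *If $k>0$ is small, and $\delta\le k$ is small in terms of $k$, then almost every point of $\{\nabla\rho\ne0\}$ has a neighbourhood on which, for some constants $\bar c$ and $\bar\rho$,*
$$
|u-\bar u|\le Ck,\qquad|J-\bar a\,\bar c\otimes\nabla\rho|\le Ck|\nabla\rho|\qquad\text{a.e.} \tag{4.1}
$$

Put $\sigma=1/(20d)$. The parameters below are chosen in the order
$$
\theta,\quad\varepsilon_0,\quad\gamma_0,\quad\eta,\quad k\text{ and }\gamma_1,\quad\vartheta,\quad\delta,
$$
each small in terms of the previous ones. Constants $C$ may depend on $\theta$, but not on the others.

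### 4.1 Flat cylinders

We call $Q_r(y_0)$ *flat with slope $\xi\neq0$* if, for some constant $\rho_*$,
$$
\sup_{Q_r(y_0)}|\rho-\rho_*-\xi\cdot(x-x_0)|\le\varepsilon_0r|\xi| .
$$
The *normalized variables* on such a cylinder are
$$
\frac{\rho(t_0+r^2t,x_0+rx)-\rho_*}{r|\xi|},\qquad \frac{V(t_0+r^2t,x_0+rx)}{|\xi|}.
$$
In these variables $r=|\xi|=1$ and $|\rho|\le2$.

**Lemma 4.2.** *There is $\theta\le1/10$ such that, for each small $\varepsilon_0$, the following holds for some $\gamma_0>0$. Let $\rho$ solve an equation as in Theorem 1.4 on $Q_r$, with $\langle|\mathbb A-\bar aI|\rangle_{Q_r}\le\gamma_0$. If $Q_r$ is flat with slope $\xi$, then*
$$
\langle|\nabla\rho-\xi|^2\rangle_{Q_{r/2}}\le C\varepsilon_0^2|\xi|^2, \tag{4.2}
$$
*and $Q_{\theta r}$ is flat with a slope $\xi'$ such that $\theta^\sigma|\xi|\le|\xi'|\le\theta^{-\sigma}|\xi|$.*

*Proof.* In normalized variables, $v=\rho-\xi\cdot x$ satisfies $|v|\le\varepsilon_0$ and
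$$
\partial_tv=\operatorname{div}\big(\mathbb A\nabla v+(\mathbb A-\bar aI)\xi\big).
$$
Caccioppoli's inequality gives (4.2) when $\gamma_0\le\varepsilon_0^2$.

Consider a sequence of solutions with $\gamma_0\to0$. By Theorem 1.4, a subsequence of the functions $v$ converges locally uniformly. The limit solves $\partial_tv=\bar a\Delta v$ with $|v|\le\varepsilon_0$. It therefore satisfies $|\nabla v(0)|\le C\varepsilon_0$ and
$$
|v-v(0)-\nabla v(0)\cdot x|\le C\varepsilon_0\theta^2\quad\text{on }Q_\theta,
$$
with $C$ independent of $\theta$. Choose $\theta$ with $C\theta\le1/4$, and then $\varepsilon_0$ small. The slope $\xi'=\xi+\nabla v(0)$ works for all late terms of the subsequence. The lemma follows by contradiction. ∎

### 4.2 Time averages

In this subsection $(\rho,V,c)$ is a solution from Proposition 3.2. Fix $0\le\psi\in C_c^\infty(-\frac14,\frac14)$ with $\int\psi=1$.

**Lemma 4.3.** *Let $Q_r$ be flat with slope $\xi$. Let $|g|,|g'|\le C$ and $\beta,\gamma\le1$, and suppose*
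$$
|g'V-g\nabla\rho|\le\beta|\nabla\rho|\ \text{ in }Q_r,\qquad(\mathfrak m(g)+\mathfrak m(g'))(Q_r)\le\gamma r^{d+1}|\xi| .
$$
*In normalized variables, put $X_g=\int\psi\,g\nabla\rho\,dt$. Then $|\partial_tg|(Q_1)\le C\gamma$, and there is a field $H_g$ with*
$$
\|H_g\|_{C^{1/2}(B_{1/4})}\le C,\qquad\|X_g-H_g\|_{L^1(B_{1/4})}\le C(\beta+\gamma).
$$

*Proof.* Since $\rho$ is bounded and $Q_r$ is flat, $r|\xi|\le C$. After normalization, the measures $\partial_tg$, $\operatorname{curl}(g\nabla\rho)$ and $\partial_t(g'\rho)-\operatorname{div}(g'V)$ therefore have mass at most $C\gamma$. Also $\|\nabla\rho\|_{L^2(Q_{1/2})}\le C$. In $B_{1/2}$ we obtain
$$
\operatorname{curl}X_g=\mu_1,\qquad\operatorname{div}X_g=\mu_2+\operatorname{div}F+F_0 .
$$
Here $\mu_1$ and $\mu_2$ have mass at most $C\gamma$, while
$$
F=\int\psi(g\nabla\rho-g'V)\,dt,\qquad F_0=-\int\psi'g'\rho\,dt
$$
satisfy $\|F\|_{L^2}\le C\beta$ and $|F_0|\le C$.

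Use $\Delta X_g=\nabla\operatorname{div}X_g+\operatorname{div}\operatorname{curl}X_g$, and represent $X_g$ by Newtonian potentials of these data, extended by zero. The contributions of $\mu_1$, $\mu_2$ and $F$ are at most $C(\beta+\gamma)$ in $L^1$. The contribution of $F_0$ is bounded in $C^{1/2}$. The remainder is harmonic and bounded in $L^1(B_{1/2})$. Let $H_g$ be the sum of the last two parts. ∎

Fix $\bar c$ and $\bar\rho$, and work in a region where $|\rho-\bar\rho|\le k$. For $\lambda\le3k$, put $E_\lambda=\{|c-\bar c|>\lambda\}$. By (3.5), $|\mathbb A-\bar aI|\le Ck$ outside $E_\lambda$. Given $E=E_\lambda$, call a cylinder *good* if it is flat and $E$ has density at most $\eta$ in it.

**Lemma 4.4.** *If $Q_r$ is good with slope $\xi$, the conclusions of Lemma 4.2 hold. If in addition $\mathfrak m(1_E)(Q_r)\le\gamma_1r^{d+1}|\xi|$, then $Q_{\theta r}$ is good.*

*Proof.* We have $\langle|\mathbb A-\bar aI|\rangle_{Q_r}\le C(k+\eta)\le\gamma_0$, so Lemma 4.2 applies.

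For the second claim, apply Lemma 4.3 with $g=1-1_E$ and $g'=g/\bar a$. We may take $\beta=Ck$ and $\gamma=C\gamma_1$. By (4.2),
$$
\|X_g-\xi\|_{L^1(B_{1/4})}\le C(\varepsilon_0+\eta).
$$
Hence $H_g$ is close to the unit vector $\xi$ in $L^1$. Its Hölder bound then gives $|H_g|\ge1/2$ on $B_{1/4}$.

At each $x$ where $g(\cdot,x)$ vanishes identically, $X_g(x)=0$. Such points of $B_{1/4}$ thus have measure at most $C(k+\gamma_1)$. By (M4), the points where $g(\cdot,x)$ is not constant have measure at most $C\gamma_1$. So the density of $E$ in $Q_{\theta r}$ is at most $C(k+\gamma_1)\le\eta$. ∎

### 4.3 Proof of Theorem 4.1

*Step 1: choice of the point.* Passing to a further subsequence, the measures $\sum_i\mathfrak m(c_i)$ converge weakly to a finite measure $\mu$ as $\kappa\to0$. Almost every $y_0\in\{\nabla\rho\ne0\}$ is a Lebesgue point of $\nabla\rho$ and $V$ with respect to cylinders, and satisfies $\mu(\overline{Q_r}(y_0))=O(r^{d+2})$. Fix such a point, and put $\bar\rho=\rho(y_0)$ and $\xi_0=\nabla\rho(y_0)$.

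Consider the blow-ups $\rho(t_0+r^2t,x_0+rx)/r$. Their gradients converge to $\xi_0$ and their fluxes converge to a constant. By the parabolic Poincaré inequality they converge, up to additive constants, to $\xi_0\cdot x$ in $L^2_{loc}$. The limit $\rho$ inherits the Hölder estimate of Theorem 1.4, so the convergence is locally uniform. Thus
$$
\sup_{Q_r(y_0)}|\rho-\bar\rho-\xi_0\cdot(x-x_0)|=o(r). \tag{4.3}
$$

Fix a small $r$ and put $r'=2r/\vartheta$. Constants $C_*$ may depend on $y_0$ and on all the parameters, but not on $r$ or $\kappa$. For all small $\kappa$, the approximate solution has the following properties:

- $Q_{r'}(y_0)$, and every $Q_r(y)$ with $y\in Q_r(y_0)$, is flat with slope $\xi_0$;
- $|\rho-\bar\rho|\le\delta$ on $Q_{r'}(y_0)$;
- $\sum_i\mathfrak m(c_i)(Q_{r'}(y_0))\le C_*r^{d+2}$.

Steps 2 to 5 concern this approximate solution.

*Step 2: a dominant composition.* Apply Lemma 4.3 on $Q_{r'}(y_0)$ with $g\in\{1,c_1,\dots,c_N\}$ and $g'=g\,(\omega\cdot c)/\bar\rho$. By Proposition 3.2(i) and (M1), we may take $\beta=C\delta$ and $\gamma=C_*r$.

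The field $X_1$ is the gradient of a function within $\varepsilon_0$ of $\xi\cdot x$, where $|\xi|=1$. Testing against a mollifier at scale $s<1/8$ gives
$$
|H_1-\xi|\le Cs^{1/2}+C\varepsilon_0/s+Cs^{-d}(\beta+\gamma)\quad\text{on }B_{1/8}.
$$
Choosing $s$ first, we obtain $|H_1|\ge1/2$ there.

Let $\tilde c=\int\psi c\,dt$. Since $|\partial_tc|(Q_1)\le C\gamma$, we have
$$
\sup_t\|c(t)-\tilde c\|_{L^1}\le C\gamma,\qquad \|X_{c_i}-\tilde c_iX_1\|_{L^1}\le C\gamma^{1/2}.
$$
So $\tilde c_i$ is within $C(\delta+\gamma^{1/2})$, in $L^1(B_{1/8})$, of the function $H_{c_i}\cdot H_1/|H_1|^2$. That function is bounded in $C^{1/2}$.

Return to the original variables, and let $\bar c\in\Sigma$ be the mean of $c$ over $Q_{2r}(y_0)$. Then
$$
\langle|c-\bar c|\rangle_{Q_{2r}(y_0)}\le C\vartheta^{1/2}+C\vartheta^{-d}(\delta+\gamma^{1/2}).
$$
Choose $\vartheta$, then $\delta$, then $r$, so that this is at most $k\eta(\theta/2)^{d+2}$. We conclude that
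$$
E_k\text{ has density at most }\eta\text{ in }Q_s(y)\qquad\text{for }y\in Q_r(y_0),\ \theta r\le s\le r. \tag{4.4}
$$

*Step 3: an isoperimetric inequality.* Let $E=E_\lambda$ with $k\le\lambda\le3k$. Let $F\subset E\cap Q_r(y_0)$ and $0<s\le r$. Suppose that $E$ has density at most $\eta$ in $Q_{s'}(y)$ whenever $y\in F$ and $\theta s\le s'\le r$. We claim that
$$
\iint_F(1+|\nabla\rho|)\le C_*s^{1-\sigma}\,\mathfrak m(1_E)\Big(\bigcup_{y\in F}Q_s(y)\Big). \tag{4.5}
$$

Let $y\in F$ be a density point of $E$, and follow the cylinders $Q_{\theta^nr}(y)$ for $n\ge0$. The first is good, and not all of them are. Let $r_y$ be the last radius before the first failure, and let $\xi_y$ be the corresponding slope. The first failing cylinder is flat, so it fails because of the density. Hence $r_y<s$. By Lemma 4.4,
$$
\mathfrak m(1_E)(Q_{r_y}(y))>\gamma_1r_y^{d+1}|\xi_y|,\qquad|\xi_y|\ge|\xi_0|\,r_y^\sigma .
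$$
Since $r_y<r$, we can apply (4.2) on the preceding cylinder, of radius $r_y/\theta\ge10r_y$. This gives
$$
\iint_{Q_{5r_y}(y)}(1+|\nabla\rho|)\le Cr_y^{d+2}(1+|\xi_y|)\le C_*s^{1-\sigma}\,\mathfrak m(1_E)(Q_{r_y}(y)).
$$
Vitali's covering lemma proves (4.5).

*Step 4: the exceptional set has a small projection.* By (M1) and (M3), there is $\lambda\in(k,2k)$ with $\mathfrak m(1_{E_\lambda})(Q_{2r}(y_0))\le C_*r^{d+2}$. By (4.4), we may use (4.5) with $s=r$. Hence $|E_\lambda\cap Q_r(y_0)|\le C_*r^{d+3-\sigma}$. By (M4), the projection $E_*$ of this set satisfies $|E_*|\le C_*r^{d+1-\sigma}$.

Call $x_1$ *regular* if the maximal function of $1_{E_*}$ at $x_1$ is at most $r^{1/2}$. The points that are not regular have measure at most $C_*r^{d+1/2-\sigma}$.

*Step 5: De Giorgi's iteration.* Put $\ell=r^2/100$ and assume $\kappa\le\ell$. Let $(t_1,x_1)\in Q_{r/4}(y_0)$ with $x_1$ regular. Define
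$$
D(a)=\{|t-t_1|<a\ell,\ |x-x_1|<a\ell\},\qquad D_j=D(1+2^{-j}),\qquad D_j'=D(1+\tfrac342^{-j}),
$$
$$
k_j=(3-2^{-j})k,\qquad Y_j=\ell^{-d-1}\iint_{D_j\cap E_{k_j}}(1+|\nabla\rho|).
$$
Let $\alpha=(1-\sigma)/d$, and fix $G\ge2^{d+4}$ with $G^\alpha\ge16^{1+\alpha}$. We prove that, for small $r$,
$$
Y_j\le G^{-j}\ell^{1/12}\qquad\text{for all }j. \tag{4.6}
$$

For $y\in D_0$ and $\ell/8\le s\le\theta r$, the regularity of $x_1$ shows that $E_{2k}$ has density at most $Cr^{1/2}$ in $Q_s(y)$. Together with (4.4), this gives
$$
E_{2k}\text{ has density at most }\eta\text{ in }Q_s(y)\qquad\text{for }y\in D_0,\ \ell/8\le s\le r. \tag{4.7}
$$
So every $y\in D_0$ is the centre of a good cylinder with radius in $[\ell,\ell/\theta]$ and slope of size at most $C_*\ell^{-\sigma}$. By (4.2) and a covering argument, $\iint_{D_0}|\nabla\rho|^2\le C_*\ell^{d+1-2\sigma}$. Also $|D_0\cap E_{2k}|\le C\ell^{d+1+1/4}$. The Cauchy–Schwarz inequality gives $Y_0\le C_*\ell^{1/8-\sigma}\le\ell^{1/12}$.

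Assume (4.6) up to the index $j$, and let $i\le j$. Use Proposition 3.2(iv) with the levels $k_i$ and $(k_i+k_{i+1})/2$, and with a cutoff between $D_i'$ and $D_i$. By (M3), there is $\lambda_i\in(k_i,k_{i+1})$ with
$$
\mathfrak m(1_{E_{\lambda_i}})(D_i')\le C_*16^iY_i\ell^d. \tag{4.8}
$$
By (M4), the projection of $E_{\lambda_i}\cap D_i'$ obeys the same bound.

If $y\in D_{j+1}$ and $s\le2^{-i-2}\ell$, then $Q_s(y)\subset D_i'$. Since $E_{\lambda_j}\subset E_{\lambda_i}$, the density of $E_{\lambda_j}$ in $Q_s(y)$ is then at most
$$
C_*16^iY_i(\ell/s)^d .
$$
For $s\ge2^{-i-3}\ell$, this is at most $C_*\ell^{1/12}\le\eta$. For $i=j$, it is at most $\eta$ as soon as $s\ge C_*(16^jY_j)^{1/d}\ell$. Together with (4.7), these bounds cover all radii from that value up to $r$.

If $Y_j=0$ there is nothing to prove. Otherwise, Step 3 applies to $E=E_{\lambda_j}$ and $F=D_{j+1}\cap E_{k_{j+1}}$, with
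$$
s=C_*(16^jY_j)^{1/d}\ell\le2^{-j-2}\ell .
$$
By (4.5) and (4.8),
$$
Y_{j+1}\le C_*\ell^{-\sigma}(16^jY_j)^{1+\alpha}\le C_*\ell^{\alpha/12-\sigma}\,G^{-j}\ell^{1/12}.
$$
Since $\alpha/12>\sigma$, this closes the induction for small $r$. Therefore $|c-\bar c|\le3k$ almost everywhere in $D(1)$.

*Step 6: conclusion.* Consider the cubes of a space-time grid of side $\ell/\sqrt d$ that lie in $Q_{r/4}(y_0)$. By Steps 4 and 5, we have $|c-\bar c|\le3k$ on a family of them that fills a fixed proportion of $Q_r(y_0)$.

For fixed $r$ there are finitely many cubes. So we may pass to a subsequence in $\kappa$ along which this family is constant and $\bar c$ converges. Proposition 3.2(i)–(ii) and Lemma 3.1 then show that the limit $z$ satisfies (4.1) on these cubes.

Let $O$ be the open set of points having a neighbourhood on which (4.1) holds. We have shown that $O$ has positive lower density at almost every point of $\{\nabla\rho\ne0\}$. By Lebesgue's density theorem, almost every such point belongs to $O$. ∎

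## 5. Smoothing of the relaxed solution

We now replace $z$ by a relaxed solution that is continuous on an open set $\Omega$ and has no flux outside $\Omega$.

Where (4.1) holds, $V=\mathbb A\nabla\rho$ with $|\mathbb A-\bar aI|\le Ck\le\gamma_0$. By (4.3), almost every point of $\{\nabla\rho\ne0\}$ has a neighbourhood whose points are all centres of flat cylinders of one fixed radius and slope. Lemma 4.2 can be iterated indefinitely from these cylinders.

Hence $\{\nabla\rho\neq0\}$ is covered, up to a null set, by countably many disjoint open cubes $D\Subset\mathcal Q$ with two properties. First, (4.1) holds in $D$. Second, for $y\in D$ and $s$ small, uniformly in $y$, there is a vector $\xi$ with
$$
s^{\sigma}\lesssim|\xi|\lesssim s^{-\sigma},\qquad\langle|\nabla\rho-\xi|\rangle_{Q_s(y)}\le C\varepsilon_0|\xi|,\qquad\operatorname*{osc}_{Q_s(y)}\rho\lesssim s^{1-\sigma}. \tag{5.1}
$$
In this section $\lesssim$ and $O(\cdot)$ allow constants depending on $D$. Let $\Omega$ be the union of these cubes.

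**Lemma 5.1.** *For each such cube $D$ and each $\varepsilon>0$, there is a relaxed solution $\tilde z$ with the following properties.*

*(i) Outside $D$, we have $\tilde J=J$ and $\tilde\rho=\rho$. There $\tilde u-u$ coincides with a continuous function bounded by $\varepsilon$.*

*(ii) In $D$, the pair $\tilde z$ is continuous and $\tilde\rho$ is smooth. At each point of $D$, for some $\xi$ as in (5.1),*
$$
|\tilde u-\bar u|\le Ck,\qquad|\tilde J-\bar a\,\bar c\otimes\xi|\le C(k+\varepsilon_0)|\xi| .
$$

*Proof. Step 1: potentials.* Let $\ell_j=2^{-j}$, and let $\phi_j$ be a nonnegative mollifier at scale $\ell_j$ in space and $\ell_j^2$ in time. We take it to be the product of a function of $t$ and a radial function of $x$, and we write $f^j=\phi_j*f$. A compactly supported radial function of mean zero is the Laplacian of a compactly supported one. Hence
$$
\phi_j-\phi_{j+1}=\partial_t\alpha_j+\Delta\beta_j,
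$$
where $\alpha_j$ and $\beta_j$ are $\ell_j^2$ times smooth kernels at the same scales. With $P=\rho^2/2$, define, species by species,
$$
M_j=\alpha_j*J+\nabla\beta_j*u,\qquad(A_j)_{ab}=\partial_b\beta_j*J_a-\partial_a\beta_j*J_b,
$$
where $a,b$ are space indices. Define also $\Psi_j=\alpha_j*P+\beta_j*(\omega\cdot u)$. From (1.2),
$$
u^j-u^{j+1}=\operatorname{div}M_j,\qquad J^j-J^{j+1}=\partial_tM_j+\operatorname{div}A_j,
$$
$$
\omega\cdot M_j=\nabla\Psi_j,\qquad\omega\cdot A_j=0,\qquad\partial_t\Psi_j=P^j-P^{j+1}.
$$
Let $m_j$ be the sum of $M_j$ over the species, so that $m_j=\alpha_j*V+\beta_j*\nabla\rho$. Writing $\ell=\ell_j$, we get from (4.1) and (5.1)
$$
|M_j|\lesssim\ell,\qquad|m_j|\lesssim\ell^{2-\sigma},\qquad|A_j|+|\partial_t\Psi_j|\lesssim\ell^{1-\sigma},\qquad|\Psi_j|\lesssim\ell^2 .
$$
Each space derivative costs at most a factor $\ell^{-1}$, and each time derivative at most $\ell^{-2}$.

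*Step 2: gluing the scales.* Let $d_j=\ell_j^{1/4}$. For $j\ge j_0$, choose cutoffs $0\le\chi_j\le1$ supported in $D$, with $|\nabla_{t,x}^m\chi_j|\lesssim d_j^{-m}$. We require $\chi_j=0$ within distance $d_j$ of $\partial D$, and $\chi_j=1$ beyond distance $d_{j-1}$. Put $\chi_{j_0-1}=0$. The functions $\psi_j=\chi_j-\chi_{j-1}$ form a partition of unity on $D$. Define
$$
\mathbf M=\sum_j\big(\chi_jM_j+\mathbf q\otimes\Psi_j\nabla\chi_j\big),
$$
$$
\hat u=u+\operatorname{div}\mathbf M,\qquad\hat J=J+\partial_t\mathbf M+\operatorname{div}\sum_j\chi_jA_j .
$$
The linear equations are preserved, since $A_j$ is antisymmetric. Also $\omega\cdot\hat J=\nabla\hat P$, with $\hat P=P+\partial_t\sum_j\chi_j\Psi_j$.

The sums telescope. Let $\ell$ denote the local scale, that is, any $\ell_j$ with $\psi_j\neq0$ at the point considered. In $D$,
$$
\hat z=\sum_j\psi_jz^j+O(\ell^{3/4-\sigma}),
$$
$$
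\hat P=\sum_j\big(\psi_jP^j+\partial_t\chi_j\,\Psi_j\big),\qquad\hat\rho=\sum_j\big(\psi_j\rho^j+\nabla\chi_j\cdot m_j\big).
$$
The partial sums defining $\hat z$ converge in $L^2$, being dominated by a constant plus the parabolic maximal function of $z$. So no singular term appears on $\partial D$.

*Step 3: restoring the pressure relation.* Fix a point of $D$, let $\rho_*$ be the value of $\rho$ there, and put $v=\rho-\rho_*$. Then
$$
\hat P-\tfrac12\hat\rho^2=\tfrac12\sum_j\psi_j(v^2)^j-\tfrac12(\hat\rho-\rho_*)^2+\sum_j\big(\partial_t\chi_j\,\Psi_j-\rho_*\nabla\chi_j\cdot m_j\big).
$$
By (5.1), $|v|\lesssim\ell^{1-\sigma}$ on the supports of the kernels. Hence $g=\sqrt{2\hat P}-\hat\rho$ satisfies
$$
|g|+\ell^2|\partial_tg|\lesssim\ell^{7/4-\sigma}.
$$
Likewise $|\nabla^m\sqrt{2\hat P}|\lesssim\ell^{1-\sigma-m}$ for $m=1,2$.

Let $L_j=\ell_j^{1/2}$, which is much smaller than $d_j$. Set
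$$
g_0=\sum_j\zeta_{L_j}*(\psi_jg),\qquad B=\sum_j\Gamma_{L_j}*(\psi_jg).
$$
These sums have bounded overlap in $D$, and $g=g_0+\operatorname{div}B$. Moreover,
$$
|\operatorname{div}B|+|\partial_tB|\lesssim\ell^{1/4-\sigma},\qquad|\nabla^mg_0|\lesssim\ell^{7/4-\sigma-m/2}\quad(m\le2).
$$
The function $e$ of Lemma 2.3 therefore satisfies $|e|+|\nabla e|+|\nabla^2e|\lesssim\ell^{1/2}$. It extends by zero outside $D$, with continuous first and second space derivatives. That lemma gives a relaxed solution $\tilde z$ with
$$
\tilde u=\sum_j\psi_ju^j+O(\ell_{j_0}^{1/5}),\qquad\tilde J=\sum_j\psi_jJ^j+O(\ell^{1/5})\qquad\text{in }D .
$$
Outside $D$, the only change is the continuous term $\mathbf q\int_0^t\Delta e=O(\ell_{j_0}^{1/2})$.

Finally, take $\xi$ from (5.1) with $s$ a fixed multiple of $\ell$. By (4.1), the relevant $J^j$ are within $C(k+\varepsilon_0)|\xi|$ of $\bar a\,\bar c\otimes\xi$. The error $\ell^{1/5}$ is negligible compared with $|\xi|\gtrsim\ell^\sigma$. Choosing $j_0$ large completes the proof. ∎

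Let $X_0$ be the set of relaxed solutions satisfying:

- **(a)** $z$ is continuous and $\rho$ is smooth in $\Omega$, and $J=0$ almost everywhere outside $\Omega$;
- **(b)** for some $\varepsilon>0$, we have $u_i\ge\varepsilon$ almost everywhere, and $(u+h,J)\in\mathcal V$ in $\Omega$ whenever $|h|\le\varepsilon$.

**Corollary 5.2.** *If $\varepsilon_0$ and $k$ are small, then $X_0$ is not empty.*

*Proof.* Apply Lemma 5.1 to $z$ in each cube, with values of $\varepsilon$ whose sum is small, and add all the modifications. They change $\rho$ and $J$ on disjoint sets. The new flux is dominated by the maximal function of $\nabla\rho$. So the series converges and defines a relaxed solution. Property (a) follows from (3.6).

The set $\mathcal U$ is open and invariant under scaling of $J$. By Lemma 2.1 and compactness, there is $m_0>0$, depending only on the data, such that
$$
|u-\bar u|\le m_0,\quad|J-\bar a\,\bar c\otimes\xi|\le m_0|\xi|,\quad\xi\ne0\qquad\Longrightarrow\qquad(u,J)\in\mathcal U .
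$$
If $C(k+\varepsilon_0)\le m_0/4$, property (b) follows from Lemma 5.1 and (3.6). ∎

## 6. Identification of the fluxes

It remains to add oscillations that separate the species in $\Omega$.

For $z\in X_0$, inequality (2.1) reads $\sum_i\omega_i|J_i|^2/u_i\le V\cdot\nabla\rho$. Outside $\Omega$ both sides vanish. Testing $\partial_t\rho=\operatorname{div}V$ with $(\rho-\rho_+)_+$, with $(\rho_--\rho)_+$ and with $\rho$ gives
$$
\rho_-\le\rho\le\rho_+,\qquad\iint_{\mathcal Q}\sum_i\omega_i\frac{|J_i|^2}{u_i}\le\frac12\|\rho^0\|_{L^2}^2. \tag{6.1}
$$
Let $X$ be the closure of $X_0$ for the weak-star topology on $u$ and the weak $L^2$ topology on $J$. It is a compact metrizable space. By the Aubin–Lions lemma, the map $z\mapsto\rho$ is continuous from $X$ into $L^2_{loc}$. Hence every element of $X$ is a relaxed solution. It satisfies (6.1) by lower semicontinuity, and its flux vanishes outside $\Omega$.

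The functional
$$
\mathcal M(z)=\iint_\Omega e^{-t}(\rho^2-|u|^2)=\iint_\Omega e^{-t}\sum_{i\ne j}u_iu_j
$$
is nonnegative and upper semicontinuous on $X$.

**Lemma 6.1.** *For each $\varepsilon>0$, the open set $\{\mathcal M<\varepsilon\}$ is dense in $X$.*

*Proof.* Write $\mathcal W_m=(\mathcal U_\varepsilon)^{(m)}$. Suppose that $z\in X_0$ takes values in $\mathcal W_{m+1}$ on a bounded open set $G\subset\Omega$. We claim that there are elements of $X_0$, arbitrarily close to $z$, with values in $\mathcal W_m$ on an open subset of $G$ of almost full measure.

At each $y\in G$, the state $z(y)$ lies on a $\Lambda$-segment with endpoints in $\mathcal W_m$. On a small cube around $y$, the translates of this segment by $z(\cdot)-z(y)$ stay in a compact subset of $\mathcal V$. Their endpoints stay in a compact subset of $\mathcal W_m$. Cover almost all of the measure of $G$ by finitely many disjoint closed cubes of this kind.

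In each cube, apply Lemma 2.4. Take $0\le\chi\le1$ equal to one on most of the cube. Take for $\Theta$ a mollified two-valued function of mean zero, whose two values correspond to the endpoints of the segment.

If the errors in Lemma 2.4 are small enough, the perturbed solution stays in a compact subset of $\mathcal V$ on the cubes. It lies in $\mathcal W_m$ on most of each cube. Elsewhere only $u$ changes, by an arbitrarily small continuous function. So (a) and (b) persist. The perturbation tends weakly to zero as the errors tend to zero and $K\to\infty$. This proves the claim.

Now let $z\in X_0$. By Lemma 2.2, the open sets $\{y\in\Omega:z(y)\in\mathcal W_m\}$ increase to $\Omega$. Choose $m$ and a bounded open subset $G$ of the $m$-th set with $\iint_{\Omega\setminus G}e^{-t}<\varepsilon$. Applying the claim $m$ times gives elements of $X_0$ arbitrarily close to $z$ with $\mathcal M\le C\varepsilon$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

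*Proof of Theorem 1.2.* By Lemma 6.1 and Baire's theorem, the set $\{\mathcal M=0\}$ is dense in $X$. It is nonempty by Corollary 5.2. Let $(u,J)$ belong to it.

At almost every point of $\Omega$, exactly one species is present, say $u_i=\rho$. By (6.1), the other fluxes vanish there. The last equation of (1.2) then gives $\omega_iJ_i=\rho\nabla\rho=u_i\nabla\rho$. Outside $\Omega$ we have $J=0$, and the same equation gives $\nabla\rho=0$. Hence
$$
J_i=\nu_iu_i\nabla\rho\qquad\text{almost everywhere in }\mathcal Q,\quad i=1,\dots,N .
$$
Also $\nabla\rho=(\omega\cdot J)/\rho\in L^2(\mathcal Q)$. Thus $u$ is a weak solution with $\rho_-\le\rho\le\rho_+$, and its species are segregated on $\{\nabla\rho\ne0\}$.

Suppose finally that $\rho^0$ is not constant. Then $\Omega\ne\emptyset$, since otherwise $J$ and $\nabla\rho$ would vanish and $\rho=\rho^0$ would be constant. So $\mathcal M>0$ on $X_0$, and the dense set $\{\mathcal M=0\}$ is not closed. It is therefore infinite. Its elements are distinct solutions, because $u$ determines $J$. ∎

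## References

1. M. Bertsch, M. E. Gurtin, D. Hilhorst, *On interacting populations that disperse to avoid crowding: the case of equal dispersal velocities*, Nonlinear Anal. 11 (1987).
2. M. Bertsch, M. E. Gurtin, D. Hilhorst, L. A. Peletier, *On interacting populations that disperse to avoid crowding: preservation of segregation*, J. Math. Biol. 23 (1985).
3. S. N. Busenberg, C. C. Travis, *Epidemic models with spatial spread due to population migration*, J. Math. Biol. 16 (1983).
4. J. A. Carrillo, A. Jüngel, J. Skrzeczkowski, Y. Yao, *Non-uniqueness of weak solutions to cross-diffusion systems with advection*, arXiv:2606.25783.
5. D. Córdoba, D. Faraco, F. Gancedo, *Lack of uniqueness for weak solutions of the incompressible porous media equation*, Arch. Ration. Mech. Anal. 200 (2011).
6. N. David, T. Dębiec, M. Mandal, M. Schmidtchen, *A degenerate cross-diffusion system as the inviscid limit of a nonlocal tissue growth model*, arXiv:2303.10620.
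7. C. De Lellis, L. Székelyhidi Jr., *The Euler equations as a differential inclusion*, Ann. of Math. 170 (2009).
8. P.-É. Druet, K. Hopf, A. Jüngel, *Hyperbolic-parabolic normal form and local classical solutions for cross-diffusion systems with incomplete diffusion*, arXiv:2210.17244.
9. C. Elbar, *Global existence for a system without self-diffusion and different mobilities*, arXiv:2604.14775.
10. C. Elbar, G. Parker, *Interfaces and non-uniqueness in a cross-diffusion system with independent drifts*, arXiv:2606.25781.
11. M. E. Gurtin, A. C. Pipkin, *A note on interacting populations that disperse to avoid crowding*, Quart. Appl. Math. 42 (1984).
12. P. Gwiazda, B. Perthame, A. Świerczewska-Gwiazda, *A two-species hyperbolic–parabolic model of tissue growth*, Comm. Partial Differential Equations 44 (2019).
13. K. Hopf, A. Jüngel, *Convergence of a finite volume scheme and dissipative measure-valued–strong stability for a hyperbolic-parabolic cross-diffusion system*, arXiv:2304.00787.
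14. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
15. J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.
16. T. Lorenzi, A. Lorz, B. Perthame, *On interfaces between cell populations with different mobilities*, Kinet. Relat. Models 10 (2017).
17. F. Mengual, *H-principle for the 2-dimensional incompressible porous media equation with viscosity jump*, Anal. PDE 15 (2022).
18. A. R. Mészáros, G. Parker, *Existence theory for a cross-diffusion system with independent drifts: mixing dynamics*, arXiv:2603.18770.
19. S. Müller, V. Šverák, *Convex integration for Lipschitz mappings and counterexamples to regularity*, Ann. of Math. 157 (2003).
20. F. Otto, *Evolution of microstructure in unstable porous media flow: a relaxational approach*, Comm. Pure Appl. Math. 52 (1999).
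21. P. Rosenau, *Tempered diffusion: a transport process with propagating fronts and inertial delay*, Phys. Rev. A 46 (1992).
22. J. Skrzeczkowski, *Global solutions to cross-diffusion systems with independent advections in one dimension*, arXiv:2603.20153.
23. L. Székelyhidi Jr., *Relaxation of the incompressible porous media equation*, Ann. Sci. Éc. Norm. Supér. 45 (2012).
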